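\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=25mm,right=25mm,bottom=25mm,left=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Symgrp{\operatorname{Sym}}
\newcommand\reg{\mathrm{reg}}
\newcommand\cI{\mathcal{I}}
\newcommand\cR{\mathcal{R}}
\newcommand\cO{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Common neighbour conjectures hold for nilpotent stabilisers]{Common neighbour conjectures for Saxl graphs hold for nilpotent stabilisers}
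\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The common neighbour conjectures of Burness and Giudici, and of Freedman, Huang, Lee and Rekv\'enyi, predict that any two vertices of the (generalised) Saxl graph of a primitive group have a common neighbour. Rizzoli and Thomas recently refuted both, and some of their counterexamples have soluble point stabilisers whose order involves only two primes. We prove that both conjectures are true for every primitive group with nilpotent point stabilisers. For base-two groups with stabilisers of prime power order we obtain a strengthening of the condition proposed by Burness and Huang. The proof uses modular representation theory, and it applies however sparse the Saxl graph may be. At its centre is a pigeonhole principle: if a $p$-group acts faithfully on a finite abelian $p'$-group $V$, then two invariant sets of regular vectors whose sizes add up to more than the number of regular vectors have sum $V$. We also bound the Saxl diameter of affine groups whose stabiliser is a cyclic extension of a $p$-group. Finally, we show that in a finite group with a $p$-block of defect zero, any two Sylow $p$-subgroups meet some third one trivially.
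\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\Symgrp(\Omega)$ be a transitive group on a finite set. A set of points fixed only by the identity is called a \emph{base}, and $b(G)$ denotes the size of a smallest base. When $b(G)\ge2$, the \emph{generalised Saxl graph} $\Sigma(G)$ is the graph on $\Omega$ whose edges are the pairs contained in some base of size $b(G)$. Burness and Giudici \cite{BG} defined this graph for $b(G)=2$, where it is called the \emph{Saxl graph}. The general definition is due to Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR}. Much of the work on these graphs has been directed at the following statement, which is \cite[Conjecture~4.5]{BG} for $b(G)=2$ and \cite[Conjecture~1.2]{FHLR} in general.

\begin{conj}[Common Neighbour Conjecture]\label{cnc}
If $G$ is primitive and $b(G)\ge2$, then any two vertices of $\Sigma(G)$ have a common neighbour.
\end{conj}

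Rizzoli and Thomas \cite{RT} have shown that Conjecture~\ref{cnc} fails at every base size. Solubility of the point stabiliser does not rescue it. They give infinite families with soluble stabilisers of both affine and product type, and their smallest example has degree $3^9$ and a stabiliser of order $2^7\cdot3^2$. It is therefore natural to ask which structural hypotheses on the stabiliser do imply the conjecture. We prove that nilpotence does.

\begin{thm}\label{mainthm}
Let $G$ be a finite primitive permutation group with nilpotent point stabilisers and $b(G)\ge2$. Then any two vertices of $\Sigma(G)$ have a common neighbour.
\end{thm}

The affine groups are treated in Section~\ref{sec:affine}, by an argument that uses no classification theorem. The remaining groups are treated in Section~\ref{sec:nonaffine}, starting from the description of insoluble groups with a nilpotent maximal subgroup due to Baumann and Rose.

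For $b(G)=2$, Burness and Huang \cite[Conjecture~5.8]{BH} proposed the stronger condition
\[
(\dagger)\qquad\text{for all }\alpha,\beta\in\Omega,\text{ every regular }G_\beta\text{-orbit contains a neighbour of }\alpha.
\]
When only one prime divides the order of the stabiliser, we can prove more than this. An \emph{orbital} is a $G$-orbit on $\Omega^2$, and it is \emph{regular} if $G$ acts regularly on it.

\begin{thm}\label{thm:matching}
Let $G$ be a primitive group with $b(G)=2$ whose point stabilisers have prime power order, and let $\cO_1,\dots,\cO_r$ be its regular orbitals. For all $\alpha,\beta\in\Omega$ there are a permutation $\sigma\in S_r$ and points $\gamma_1,\dots,\gamma_r$ such that
\[
(\alpha,\gamma_i)\in\cO_i\quad\text{and}\quad(\beta,\gamma_i)\in\cO_{\sigma(i)}\qquad(1\le i\le r).
\]
In particular, $G$ satisfies $(\dagger)$.
\end{thm}

By the examples in \cite{RT}, ``nilpotent'' cannot be replaced by ``soluble'' in Theorem~\ref{mainthm}, and one prime cannot be replaced by two in Theorem~\ref{thm:matching}.

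In the affine case both theorems come from a result in additive combinatorics. For a finite abelian group $V$ and $H\le\Aut(V)$, let $V_\reg(H)$ be the set of elements of $V$ with trivial stabiliser in $H$.

\begin{thm}\label{thm:sumset}
Let $V$ be a finite abelian group, let $p$ be a prime not dividing $|V|$, and let $P\le\Aut(V)$ be a $p$-group. If $A$ and $B$ are $P$-invariant subsets of $V_\reg(P)$ with
\[
|A|+|B|>|V_\reg(P)|,
\]
then $A+B=V$.
\end{thm}

For $P=1$ this is the pigeonhole principle, which underlies the familiar observation that a Saxl graph of valency greater than $|\Omega|/2$ has the common neighbour property. Theorem~\ref{thm:sumset} extends that criterion for every affine group $V{:}H$. It is enough that more than half of the vectors in $V_\reg(P)$ lie in $V_\reg(H)$, for some $p$-subgroup $P$ of $H$ with $p\nmid|V|$. The set $V_\reg(P)$ may be a very small part of $V$. For example, let $P_0=\{\pm1\}$ act on $\F_7$ and let $P_{n+1}=P_n\wr C_2$. Each $P_n$ is irreducible with exactly three regular orbits, and the proportion of regular vectors is $\frac32(4/7)^{2^n}$.

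Rizzoli and Thomas ask whether every primitive base-two group has Saxl diameter at most $3$ \cite[Question~1.4]{RT}. Our method gives information on this question beyond the nilpotent case.

\begin{thm}\label{thm:diam}
Let $G=V{:}H$ be a primitive affine group with $b(G)=2$. Suppose that $H$ has a nontrivial normal Sylow subgroup $P$ such that $H/P$ is cyclic, of order $m$. Then $\diam\Sigma(G)\le4$. If $m$ is odd or a power of $2$, then $\diam\Sigma(G)\le3$.
\end{thm}

The method also applies to groups that are not primitive.

\begin{thm}\label{thm:defect}
Let $G$ be a finite group with a $p$-block of defect zero, and let $A$, $B$ and $C$ be $p$-subgroups of $G$. Then there is $g\in G$ such that $A\cap C^g=B\cap C^g=1$.
\end{thm}

The case $A=B$ follows from Green's theorem that a defect group is an intersection of two Sylow subgroups \cite{Gr}. By \cite[Corollary~2]{GO}, the hypothesis holds for every simple group of Lie type and every prime, and for every nonabelian simple group when $p\ge5$.

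Conjecture~\ref{cnc} was already known for almost simple groups with soluble stabilisers. This is due to Burness and Huang \cite{BHs} for base size two, and to Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} in general. So the new cases of Theorem~\ref{mainthm} are those of affine and product type, and these are the two types in which \cite{RT} finds counterexamples with soluble stabilisers. For affine groups, the conjecture was also known when the stabiliser is almost quasisimple of sporadic type \cite{LP,RT}. These results rest on probability estimates, explicit constructions and computation. For a fuller account of the literature we refer to the introduction of \cite{RT}.

Our proofs take place in the endomorphism algebra of the permutation module in characteristic $p$. The relation between this algebra, blocks of defect zero and trivial Sylow intersections is classical; see \cite{Gr,Rob}, and \cite{DGG,KL} for recent uses. Simple modules whose fixed space under a Sylow subgroup is one-dimensional play a role here similar to their role in the theory of groups with a split $BN$-pair \cite{GrS}. The idea of solving a transversal problem in an abelian group using characters with values in a field of well-chosen positive characteristic appears in work on Snevily's conjecture \cite{DKSS,Ar}. What we add is a way to reach two arbitrary points at once, by means of Nakayama's lemma.

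We do not answer \cite[Question~1.4]{RT} in general. Nor do we settle \cite[Conjecture~1.3]{RT}, which asserts that Conjecture~\ref{cnc} holds for base-two groups of almost simple or diagonal type.

\section{Preliminaries}\label{sec:prelim}

In this section we set up the linear algebra used in the rest of the paper. Fix a prime $p$ and an algebraically closed field $K$ of characteristic $p$. Modules are finite-dimensional, and all actions are on the right.

If $P$ is a finite $p$-group and $M$ is a $KP$-module, we write $[M,P]$ for the span of the vectors $v^g-v$ with $v\in M$ and $g\in P$. The algebra $KP$ is local, so $[M,P]$ is the radical of $M$ and projective $KP$-modules are free. We need two standard facts; see \cite{Al}.

\begin{lem}\label{nakayama}
Let $P$ be a finite $p$-group and let $M$ be a $KP$-module.
\begin{enumerate}
\item[(i)] A subset of $M$ generates $M$ if and only if its image spans $M/[M,P]$.
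\item[(ii)] If $t\in P$ has order $p$ and $M$ is free as a $K\langle t\rangle$-module, then every vector fixed by $t$ lies in $[M,\langle t\rangle]$.
\end{enumerate}
\end{lem}

Part (i) is Nakayama's lemma. Part (ii) holds because such a vector has the form $v+v^t+\dots+v^{t^{p-1}}$.

For the rest of this section, $G\le\Symgrp(\Omega)$ is transitive and its point stabilisers are $p$-groups, possibly trivial. A pair $(\alpha,\gamma)\in\Omega^2$ is \emph{regular} if $G_{\alpha\gamma}=G_\alpha\cap G_\gamma$ is trivial. Let $\cR(G)$ be the set of regular orbitals, and put $r(G)=|\cR(G)|$.

Let $K^\Omega$ be the module of functions $\Omega\to K$, with $f^g(\omega)=f(\omega^{g^{-1}})$. By transitivity, a nonzero submodule of $K^\Omega$ contains, for each point, a function that does not vanish there. Let $E\colon\Omega^2\to K$ be an \emph{invariant function}, that is, a function constant on orbitals. Its \emph{columns} are the functions $E_\gamma\in K^\Omega$ given by $E_\gamma(\alpha)=E(\alpha,\gamma)$, and they satisfy
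\begin{equation}\label{eq:col}
(E_\gamma)^g=E_{\gamma^g}\qquad(g\in G).
\end{equation}
Their span is thus a $KG$-submodule $M(E)$ of $K^\Omega$. Equivalently, invariant functions are the matrices of the $KG$-endomorphisms of $K^\Omega$, and $M(E)$ is the image of $E$.

Write $\cI(G)$ for the space of invariant functions that vanish on all nonregular pairs. It has dimension $r(G)$. We call $E$ \emph{elementary} if $E\ne0$ and $M(E)$ is cyclic as a module for a point stabiliser. The choice of point is immaterial. We shall study the condition
\[
(\ast)\qquad \cI(G)\text{ has a basis consisting of elementary functions.}
\]

\begin{lem}\label{cyclic}
Let $\beta\in\Omega$, and let $M$ be a nonzero $KG$-submodule of $K^\Omega$ that is cyclic as a $KG_\beta$-module. Then evaluation at $\beta$ induces an isomorphism $M/[M,G_\beta]\to K$. A function $f\in M$ generates $M$ over $KG_\beta$ if and only if $f(\beta)\ne0$. In particular, $M$ is a simple $KG$-module.
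\end{lem}

\begin{proof}
Evaluation at $\beta$ is nonzero on $M$ and vanishes on $[M,G_\beta]$. Since $M$ is cyclic, $M/[M,G_\beta]$ has dimension $1$. This gives the first assertion, and Lemma~\ref{nakayama}(i) gives the second. Every nonzero $KG$-submodule of $M$ contains a function that does not vanish at $\beta$, so it equals $M$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{pigeonhole}
Suppose that $G$ satisfies $(\ast)$, and let $\mathcal A,\mathcal B\subseteq\cR(G)$ with $|\mathcal A|+|\mathcal B|>r(G)$. Then for all $\alpha,\beta\in\Omega$ there is a point $\gamma$ such that $(\alpha,\gamma)^G\in\mathcal A$ and $(\beta,\gamma)^G\in\mathcal B$.
\end{prop}

\begin{proof}
Put $r=r(G)$, and let $E^{(1)},\dots,E^{(r)}$ be a basis of $\cI(G)$ consisting of elementary functions. The $r\times r$ matrix of the values of these functions on the regular orbitals is invertible. So there is a set $J\subseteq\{1,\dots,r\}$ of size $|\mathcal B|$ for which the submatrix
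\begin{equation}\label{eq:minor}
\bigl(E^{(i)}(\cO)\bigr)_{i\in J,\ \cO\in\mathcal B}
\end{equation}
is invertible. The functions in $\cI(G)$ that vanish outside the orbitals in $\mathcal A$ form a subspace of dimension $|\mathcal A|$. As $|J|+|\mathcal A|>r$, this subspace contains a nonzero function of the form $E=\sum_{i\in J}c_iE^{(i)}$.

Form the external direct sum $M=\bigoplus_{i\in J}M(E^{(i)})$. For $\gamma\in\Omega$ let $v_\gamma=(E^{(i)}_\gamma)_{i\in J}\in M$, and let
\[
\Gamma=\{\gamma\in\Omega \mid (\beta,\gamma)^G\in\mathcal B\}.
\]
By Lemma~\ref{cyclic}, evaluating each coordinate at $\beta$ identifies $M/[M,G_\beta]$ with $K^J$. The images of the vectors $v_\gamma$ with $\gamma\in\Gamma$ are the columns of \eqref{eq:minor}, so they span $K^J$. By Lemma~\ref{nakayama}(i), these vectors generate $M$ as a $KG_\beta$-module. They are permuted by $G_\beta$, by \eqref{eq:col}, so they span $M$ over $K$.

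Now consider the linear map $\lambda\colon M\to K$ given by $\lambda\bigl((f_i)_{i\in J}\bigr)=\sum_{i\in J}c_if_i(\alpha)$. We have $\lambda(v_\gamma)=E(\alpha,\gamma)$ for all $\gamma\in\Omega$. Since $E\ne0$ and $G$ is transitive, $\lambda\ne0$. Hence $E(\alpha,\gamma)\ne0$ for some $\gamma\in\Gamma$, and the choice of $E$ gives $(\alpha,\gamma)^G\in\mathcal A$.
\end{proof}

Condition $(\ast)$ is useful because it is inherited by extensions. Part (iii) of the next lemma places no restriction on the extension beyond our standing assumption on the stabilisers.

\begin{lem}\label{inherit}
The group $G$ satisfies $(\ast)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is abelian and regular, of order prime to $p$;
\item[(ii)] $G=G_1\times G_2$ acts on $\Omega_1\times\Omega_2$, and each $G_i\le\Symgrp(\Omega_i)$ satisfies $(\ast)$;
\item[(iii)] $G$ has a transitive normal subgroup $N$ that satisfies $(\ast)$.
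\end{enumerate}
\end{lem}

\begin{proof}
In case (i), identify $\Omega$ with $G$, written additively. The functions $E(\alpha,\gamma)=\chi(\gamma-\alpha)$ with $\chi\in\Hom(G,K^\times)$ form a basis of $\cI(G)$, and for each of them $M(E)$ is one-dimensional.

In case (ii) we have $\cI(G)=\cI(G_1)\otimes\cI(G_2)$ and $M(E\otimes E')=M(E)\otimes M(E')$. The tensor product of cyclic modules for two groups is a cyclic module for their direct product, so the result follows.

For (iii), fix $\beta\in\Omega$ and put $H=G_\beta$. Since $G=NH$, we may choose a transversal $\mathcal T\subseteq H$ for $N$ in $G$. For $E\in\cI(N)$ define
\[
(\Tr E)(\alpha,\gamma)=\sum_{h\in\mathcal T}E(\alpha^{h^{-1}},\gamma^{h^{-1}}).
\]
This function is $G$-invariant. Suppose that $E$ is the indicator function of $(\alpha,\gamma)^N\in\cR(N)$. The setwise stabiliser of this orbital in $G$ is $NG_{\alpha\gamma}$, in which $N$ has index $|G_{\alpha\gamma}|$. So $\Tr E$ is $|G_{\alpha\gamma}|$ times the indicator function of $(\alpha,\gamma)^G$. As $G_{\alpha\gamma}$ is a $p$-group, this factor is $1$ if $(\alpha,\gamma)$ is regular for $G$, and is $0$ in $K$ otherwise. Every pair that is regular for $G$ is regular for $N$. Therefore
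\begin{equation}\label{eq:trace}
\Tr\bigl(\cI(N)\bigr)=\cI(G).
\end{equation}

It remains to show that if $E\in\cI(N)$ is elementary for $N$, then $\Tr E$ is either zero or elementary for $G$. Let $f$ generate $M(E)$ over $KN_\beta$, and put $M=\sum_{h\in\mathcal T}M(E)^h$. Since $N$ is normal in $G$, this is a $KG$-submodule of $K^\Omega$. It is generated by $f$ over $KH$, so it is simple by Lemma~\ref{cyclic}. Every column of $\Tr E$ lies in $M$. Hence $M(\Tr E)$ is $0$ or $M$, as required.
\end{proof}

Elementary functions can also be obtained from simple modules.

\begin{lem}\label{modules}
Let $D$ be a simple $KG$-module.
\begin{enumerate}
\item[(i)] There is an invariant function $E$ with $M(E)\cong D$.
\item[(ii)] If $D$ is free over every subgroup of $G$ of order $p$, then any such $E$ lies in $\cI(G)$.
\end{enumerate}
Consequently, $G$ satisfies $(\ast)$ if it has $r(G)$ pairwise nonisomorphic simple modules, each of which is cyclic over a point stabiliser and free over every subgroup of order $p$.
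\end{lem}

\begin{proof}
A point stabiliser is a $p$-group, so it fixes a nonzero vector in $D$ and in the dual of $D$. By Frobenius reciprocity, $D$ is both a quotient and a submodule of $K^\Omega$. The composite $K^\Omega\to D\to K^\Omega$ gives the function in (i).

For (ii), let $(\alpha,\gamma)$ be a nonregular pair, and choose $t\in G_{\alpha\gamma}$ of order $p$. Then $t$ fixes $E_\gamma$, so $E_\gamma\in[M(E),\langle t\rangle]$ by Lemma~\ref{nakayama}(ii). Since $t$ fixes $\alpha$, every function in this subspace vanishes at $\alpha$. Thus $E(\alpha,\gamma)=0$.

For the last assertion, (i) and (ii) provide $r(G)$ elementary functions in $\cI(G)$. Their images are pairwise nonisomorphic simple modules, so the sum of these images is direct and the functions are linearly independent.
\end{proof}

\section{Affine groups}\label{sec:affine}

Let $V$ be a finite abelian group and let $H\le\Aut(V)$. In the natural action of $V{:}H$ on $V$, the pair $(\alpha,\gamma)$ is regular exactly when $\gamma-\alpha\in V_\reg(H)$. The map $(\alpha,\gamma)\mapsto\gamma-\alpha$ matches the regular orbitals with the regular $H$-orbits on $V$. Note that $V_\reg(H)=-V_\reg(H)$.

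\begin{proof}[Proof of Theorem~\ref{thm:sumset}]
By parts (i) and (iii) of Lemma~\ref{inherit}, the group $G=V{:}P$ satisfies $(\ast)$. Let $\mathcal A$ and $\mathcal B$ be the sets of regular orbitals corresponding to $A$ and $-B$. Every regular $P$-orbit has size $|P|$, so $|\mathcal A|+|\mathcal B|>r(G)$. Given $y\in V$, apply Proposition~\ref{pigeonhole} with $\alpha=0$ and $\beta=y$. We obtain $\gamma\in A$ with $\gamma-y\in-B$, and hence $y\in A+B$.
\end{proof}

We now pass from $p$-groups to nilpotent groups. Irreducibility enters at this point. It ensures that at most one Sylow subgroup can have a large proportion of nonregular vectors.

\begin{prop}\label{nilpotent}
Let $V$ be a finite vector space and let $H\le\GL(V)$ be nontrivial, nilpotent and irreducible. Let $W=V^s$, where $s\ge1$, and suppose that $W_\reg(H)\ne\varnothing$. Then
\[
W_\reg(H)+W_\reg(H)=W.
\]
\end{prop}

\begin{proof}
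Write $H=P_1\times\dots\times P_t$, where $P_i$ is a nontrivial Sylow $p_i$-subgroup. Since $H$ is irreducible, no $p_i$ divides $|V|$. Every subgroup of $H$ is the product of its intersections with the $P_i$, so
\begin{equation}\label{eq:sylow}
W_\reg(H)=\bigcap_{i=1}^tW_\reg(P_i).
\end{equation}

Regard $V$ as an absolutely irreducible module over the field $\End_H(V)=\F_q$. The $\F_q$-span of $P_i$ is a semisimple subalgebra of $\End_{\F_q}(V)$ whose centre commutes with $H$. It is therefore a full matrix algebra over $\F_q$, say of degree $d_i$. These $t$ subalgebras commute with each other and generate $\End_{\F_q}(V)$. Hence
\[
V=U_1\otimes\dots\otimes U_t,
\]
where $U_i$ is a faithful absolutely irreducible $\F_qP_i$-module of dimension $d_i$. In particular $d_i$ is a power of $p_i$. Moreover $p_i$ divides $q-1$, because $Z(P_i)$ acts by scalars. Thus $q\ge3$ and $t\le q-1$.

Order the factors so that $d_1\ge\dots\ge d_t$. If $d_i=1$, then $P_i$ consists of scalars and every nonzero vector lies in $W_\reg(P_i)$. So if $d_i=1$ for all $i\ge2$, then $W_\reg(H)=W_\reg(P_1)$, and the result follows from Theorem~\ref{thm:sumset}. Assume from now on that $d_2>1$. Then $d_1>d_i$ for all $i\ge2$.

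Put $n_i=(\dim_{\F_q}W)/d_i$. As a $P_i$-module, $W\cong U_i^{n_i}$, so we may view a vector of $W$ as a $d_i\times n_i$ matrix. If this matrix has rank $d_i$, then its columns span $U_i$ and the vector lies in $W_\reg(P_i)$. When $n_i>d_i$, the proportion of matrices of smaller rank is at most
\begin{equation}\label{eq:rank}
\frac{q^{d_i}-1}{q-1}\,q^{-n_i}<\frac1{q(q-1)}.
\end{equation}
For $i\ge2$ we have $n_i\ge d_1>d_i$. If also $n_1>d_1$, then \eqref{eq:sylow} and \eqref{eq:rank} show that the proportion of vectors outside $W_\reg(H)$ is less than $t/(q(q-1))\le1/3$. In that case the result follows from the pigeonhole principle.

It remains to consider the case $n=n_1\le d_1$. Write $W=U_1\otimes X$, where $X$ has dimension $n$ and $Q=P_2\times\dots\times P_t$ acts faithfully on $X$. A basis of $X$ identifies $W$ with $U_1^n$. If the entries of $(x_1,\dots,x_n)\in U_1^n$ are linearly independent, then any element of $Q$ fixing this vector acts trivially on $X$. So such a vector lies in $W_\reg(Q)$.

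Let $c$ be least such that $P_1$ has a regular orbit on $U_1^c$. By hypothesis, $1\le c\le n$. Let $y=(y_1,\dots,y_n)\in W$. Theorem~\ref{thm:sumset}, applied to $P_1$ acting on $U_1^c$, provides $x_1,\dots,x_c\in U_1$ such that both
\[
(x_1,\dots,x_c)\quad\text{and}\quad(y_1-x_1,\dots,y_c-x_c)
\]
have trivial stabiliser in $P_1$. By the minimality of $c$, each of these tuples is linearly independent. For $j=c+1,\dots,n$ in turn, choose $x_j\in U_1$ with
\[
x_j\notin\langle x_1,\dots,x_{j-1}\rangle
\quad\text{and}\quad
y_j-x_j\notin\langle y_1-x_1,\dots,y_{j-1}-x_{j-1}\rangle.
\]
This is possible because at most $2q^{j-1}<q^{d_1}$ vectors are excluded. Then $x=(x_1,\dots,x_n)$ and $y-x$ both lie in $W_\reg(P_1)\cap W_\reg(Q)=W_\reg(H)$.
\end{proof}

\begin{thm}\label{thm:affine}
Let $G=V{:}H$ be a primitive affine group with $H$ nilpotent and $b(G)=s+1\ge2$. For all $\alpha,\beta\in V$ there are $\gamma_1,\dots,\gamma_s\in V$ such that both $\{\alpha,\gamma_1,\dots,\gamma_s\}$ and $\{\beta,\gamma_1,\dots,\gamma_s\}$ are bases. In particular, $\alpha$ and $\beta$ have a common neighbour in $\Sigma(G)$.
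\end{thm}

\begin{proof}
The group $H$ is nontrivial and irreducible, and it has a regular orbit on $V^s$. By Proposition~\ref{nilpotent}, we may write $(\beta-\alpha,\dots,\beta-\alpha)=x+x'$, where $x,x'\in V^s$ have trivial stabiliser in $H$. Put $\gamma_j=\alpha+x_j$. Then $\gamma_j-\alpha=x_j$ and $\gamma_j-\beta=-x'_j$, so both sets are bases. Each has exactly $s+1$ elements, since $b(G)=s+1$. Hence $\gamma_1$ is adjacent to both $\alpha$ and $\beta$.
\end{proof}

\section{Groups of almost simple and product type}\label{sec:nonaffine}

In this section we complete the proofs of Theorems~\ref{mainthm} and~\ref{thm:matching}. We use the following consequence of the theorems of Baumann \cite{Ba} and Rose \cite{Ro} on insoluble groups with a nilpotent maximal subgroup.

\begin{thm}\label{baumann}
Let $G$ be a finite primitive group with nonabelian socle $N$ and nilpotent point stabiliser $H$. Then $H$ is a Sylow $2$-subgroup of $G$, and $N=T^n$ with $T=\PSL_2(q)$, where $q=9$ or $q\ge7$ is a Fermat or Mersenne prime.
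\end{thm}

Keep this notation, and take $p=2$ in Section~\ref{sec:prelim}. Let $\varepsilon=\pm1$ satisfy $q\equiv\varepsilon\pmod4$. Then $q-\varepsilon$ is a power of $2$, at least $8$, and $m=(q+\varepsilon)/2$ is odd.

We recall some facts about $T$; see \cite[Section~II.8]{Hup}. There is one class $\Delta$ of involutions, and it has size $qm$. The centraliser of an involution is a Sylow $2$-subgroup $S$, which is dihedral of order $q-\varepsilon$ with centre of order $2$. The centraliser of a nontrivial element of odd order is either a unipotent subgroup of order $q$ or a cyclic subgroup of order $m$. These cyclic subgroups form a single conjugacy class, they intersect pairwise trivially, and their normalisers are dihedral of order $2m$.

The group $H\cap N$ is a Sylow $2$-subgroup of $N$, and it is self-normalising in $N$. We may therefore identify $\Omega$ with the set of Sylow $2$-subgroups of $N$, and hence with $\Delta^n$. Under this identification, $G\le\Aut(T)\wr S_n$ acts in product action.

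\begin{lem}\label{count}
For the action of $T$ on $\Delta$, we have $r(T)=(m-1)/2$ if $\varepsilon=-1$, and $r(T)=(m-1)/2+2$ if $\varepsilon=1$.
\end{lem}

\begin{proof}
Let $z,z'\in\Delta$ be distinct. If $zz'$ has even order, then the involution in $\langle zz'\rangle$ centralises both $z$ and $z'$. If $zz'$ has odd order, then its centraliser has odd order and so meets $S=C_T(z)$ trivially. Hence $r(T)|S|$ is the number of nontrivial elements of odd order inverted by $z$.

The cyclic subgroups of order $m$ contain $(m-1)|T|/(2m)$ nontrivial elements in total, and each of these is inverted by exactly $m$ involutions. There are $|T|/|S|$ involutions, so each of them inverts $(m-1)|S|/2$ such elements.

An involution that inverts a nontrivial unipotent element fixes a point of the projective line. If $\varepsilon=-1$, then $z$ fixes no point. If $\varepsilon=1$, then $z$ fixes exactly two points and inverts the two corresponding unipotent subgroups. This accounts for a further $2(q-1)=2|S|$ elements.
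\end{proof}

\begin{prop}\label{psl}
The action of $T$ on $\Delta$ satisfies $(\ast)$. Consequently, so do the actions of $N$ and $G$ on $\Omega$.
\end{prop}

\begin{proof}
We exhibit $r(T)$ simple modules as in Lemma~\ref{modules}. The group $T$ has $(m-1)/2$ ordinary irreducible characters of degree $q-\varepsilon=|S|$. They have $2$-defect zero, so they give $(m-1)/2$ pairwise nonisomorphic simple projective $KT$-modules of dimension $|S|$. Each is free of rank one over $S$. Hence each is cyclic over $S$ and free over every subgroup of order $2$. By Lemma~\ref{count}, this suffices when $\varepsilon=-1$.

Suppose that $\varepsilon=1$. Consider the permutation module for $T$ on the projective line $\F_q\cup\{\infty\}$, with standard basis $\{u_x\}$. Let $Y$ be the quotient of the submodule of vectors with coordinate sum zero by the span of the all-ones vector. It is known that $Y=Y_1\oplus Y_2$, where $Y_1$ and $Y_2$ are nonisomorphic simple modules of dimension $(q-1)/2$; see \cite{Bu,Mo}.

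We may take $S$ to be the stabiliser of $\{0,\infty\}$. Let $C\le S$ be the cyclic group of order $(q-1)/2$ consisting of the maps $x\mapsto a^2x$. The vectors $u_\infty+u_x$ with $x\in\F_q$ form a basis of the sum-zero submodule, and their sum is the all-ones vector. So those with $x\ne0$ give a basis of $Y$, and $C$ permutes this basis semiregularly. Thus $Y$ is a free $KC$-module. Its summands $Y_1$ and $Y_2$ are then free as well, and they have rank one by dimension. It follows that each $Y_i$ is cyclic over $S$ and free over the subgroup of order $2$ in $C$. All subgroups of order $2$ in $T$ are conjugate, so $Y_i$ is free over each of them. Together with the projective modules above, this gives $(m-1)/2+2=r(T)$ modules of the required kind.

The final assertion follows from parts (ii) and (iii) of Lemma~\ref{inherit}.
\end{proof}

One more observation deals with base sizes greater than two.

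\begin{lem}\label{extend}
If $(\alpha,\gamma)\in\Omega^2$ is regular for $N$, then there is $\delta\in\Omega$ such that $\{\alpha,\gamma,\delta\}$ is a base for $G$.
\end{lem}

\begin{proof}
Let $L=G_{\alpha\gamma}$. For $1\le i\le n$, let $L_i\le\Aut(T)$ be the group induced on the $i$th copy of $\Delta$ by the stabiliser of $i$ in $L$. This group fixes the pair $(\alpha_i,\gamma_i)$, which is regular for $T$. So $L_i$ embeds in $\Out(T)$, which is $C_2$ if $q$ is prime and $C_2^2$ if $q=9$.

An involution in $\PGL_2(q)\setminus T$ has centraliser in $T$ dihedral of order $2m$, so it fixes $m$ points of $\Delta$. When $q=9$, the other involutions in $\Aut(T)\setminus T$ have centraliser $S_4$ in $T$, and they fix $9$ points. Thus the number of regular $L_i$-orbits on $\Delta$ is at least $(qm-m)/2$ if $q$ is prime, and at least $(45-27)/4$ if $q=9$. In all cases there are at least three.

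For one coordinate $i$ in each $L$-orbit on $\{1,\dots,n\}$, choose three distinct regular $L_i$-orbits $\Theta_{i,1},\Theta_{i,2},\Theta_{i,3}$. Transport them to the other coordinates using $L$. This is well defined, because the stabiliser of $i$ preserves each $\Theta_{i,a}$.

Every $2$-subgroup of $S_n$ admits a colouring $c\colon\{1,\dots,n\}\to\{1,2,3\}$ that is preserved only by the identity. To see this, it suffices to consider an iterated wreath product of copies of $C_2$. By induction on the number of factors, such a group has three inequivalent colourings of this kind, since $\binom32=3$. Choose such a colouring $c$ for the group induced by $L$, and choose $\delta$ with $\delta_i\in\Theta_{i,c(i)}$ for all $i$. An element of $L$ fixing $\delta$ preserves $c$, so it stabilises every coordinate. It then acts trivially on every coordinate, because $\delta_i$ lies in a regular $L_i$-orbit. Hence $L_\delta=1$.
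\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Suppose first that $G=V{:}H$ is affine, where $H$ is a $p$-group. Then $p\nmid|V|$, since $H$ is nontrivial and irreducible, so $G$ satisfies $(\ast)$ by Lemma~\ref{inherit}. If $G$ is not affine, then it satisfies $(\ast)$ by Proposition~\ref{psl}.

Fix $\alpha,\beta\in\Omega$. Define a bipartite graph on two copies of $\cR(G)$ by joining $\cO$ to $\cO'$ when some point $\gamma$ satisfies $(\alpha,\gamma)\in\cO$ and $(\beta,\gamma)\in\cO'$. Suppose that a subset $\mathcal A$ of the first copy has fewer than $|\mathcal A|$ neighbours. Then the set $\mathcal B$ of its non-neighbours in the second copy satisfies $|\mathcal A|+|\mathcal B|>r(G)$, contrary to Proposition~\ref{pigeonhole}. By Hall's marriage theorem the graph has a perfect matching, and this gives $\sigma$ and the points $\gamma_i$. Each $\gamma_i$ is a neighbour of $\alpha$, and there is one in every regular $G_\beta$-orbit, so $(\dagger)$ holds.
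\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Theorem~\ref{thm:affine} we may assume that $G$ is not affine, so Theorem~\ref{baumann} applies. If $b(G)=2$, then the result follows from Theorem~\ref{thm:matching}. Suppose that $b(G)\ge3$, and let $\alpha,\beta\in\Omega$. We have $r(N)\ge1$ by Lemma~\ref{count}. So Propositions~\ref{pigeonhole} and~\ref{psl}, applied to $N$, give a point $\gamma$ such that $(\alpha,\gamma)$ and $(\beta,\gamma)$ are both regular for $N$. By Lemma~\ref{extend}, each of these pairs extends to a base of size $3$ for $G$. Hence $b(G)=3$, and $\gamma$ is a common neighbour of $\alpha$ and $\beta$.
\end{proof}

\section{Cyclic extensions of $p$-groups}\label{sec:diam}

In this section we prove Theorem~\ref{thm:diam}. Let $G=V{:}H$, $P$ and $m$ be as in that theorem, where $P$ is a $p$-group. Then $p\nmid m$. Also $p\nmid|V|$, because $P$ is a nontrivial normal subgroup of an irreducible group. Put $\Gamma=H/P$ and $R=V_\reg(H)$, and write $jR$ for the set of sums of $j$ elements of $R$. Two vertices of $\Sigma(G)$ are joined by a walk of length $j$ exactly when their difference lies in $jR$.

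We identify an invariant function $E$ for $V{:}P$ with the $P$-invariant function $f$ on $V$ given by $E(\alpha,\gamma)=f(\gamma-\alpha)$. Then $\cI=\cI(V{:}P)$ is the space of $P$-invariant functions that vanish outside $V_\reg(P)$. This space has two bases, both permuted by $\Gamma$. The first consists of the indicator functions of the regular $P$-orbits on $V$. The second consists of the functions
\[
e_\chi=\sum_{g\in P}\chi^g,
\]
one for each regular $P$-orbit on $\Hom(V,K^\times)$. Indeed, the traces of the characters span $\cI$ by \eqref{eq:trace}, the trace of $\chi$ is zero if $\chi$ has nontrivial stabiliser, and distinct characters are linearly independent. The proof of Lemma~\ref{inherit} shows that every $e_\chi$ is elementary.

\begin{lem}\label{support}
There is a member $e$ of the second basis such that $e(v)\ne0$ for some $v\in R$, and $e$ vanishes outside $R\cup2R\cup3R$. If $m$ is odd or a power of $2$, then $e$ vanishes outside $R\cup2R$.
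\end{lem}

\begin{proof}
Let $\lambda\colon\Gamma\to K^\times$ be a faithful character. A permutation module for $\Gamma$ contains a nonzero $\lambda$-eigenvector if and only if $\Gamma$ has a regular orbit on the permuted basis. Moreover, such an eigenvector involves only basis vectors in regular orbits. The regular $\Gamma$-orbits on the first basis of $\cI$ correspond to the regular $H$-orbits on $V$. It follows that $\cI$ contains a nonzero $\lambda$-eigenvector, and that every $\lambda$-eigenvector vanishes outside $R$. It also follows that $\Gamma$ has a regular orbit $\{e^g\mid g\in\Gamma\}$ on the second basis.

For a character $\nu\colon\Gamma\to K^\times$, put $f_\nu=\sum_{g\in\Gamma}\nu(g)e^g$. This is a nonzero $\nu^{-1}$-eigenvector, so it vanishes outside $R$ when $\nu$ is faithful. In particular, some $e^g$ is nonzero at a point of $R$. As $R$ is $H$-invariant, $e(v)\ne0$ for some $v\in R$.

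Let $\star$ denote convolution of functions on $V$. The support of $f\star f'$ lies in the sum of the supports of $f$ and $f'$. For characters $\chi$ and $\psi$ of $V$, the function $\chi\star\psi$ equals $|V|\chi$ if $\chi=\psi$, and is zero otherwise. Therefore
\[
f_\nu\star f_{\nu'}=|V|\,f_{\nu\nu'},
\]
and $|V|\ne0$ in $K$. So if $\nu$ is a product of $j$ faithful characters, then $f_\nu$ vanishes outside $jR$.

The character group of $\Gamma$ is isomorphic to $\mathbb Z/m\mathbb Z$, and the faithful characters correspond to the units. Modulo an odd prime power, every residue is a sum of two units, and also a sum of three. Modulo a power of $2$, an even residue is a sum of two units, while an odd residue is a unit and also a sum of three units. By the Chinese remainder theorem, every $\nu$ is a product of at most three faithful characters. At most two are needed if $m$ is odd or a power of $2$. The lemma follows, since $e=m^{-1}\sum_\nu f_\nu$.
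\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Let $e$ and $v$ be as in Lemma~\ref{support}, and put $E(\alpha,\gamma)=e(\gamma-\alpha)$. This function is elementary for $V{:}P$, and $E_v(0)=e(v)\ne0$. By Lemma~\ref{cyclic} and \eqref{eq:col}, the columns $E_{v^g}$ with $g\in P$ span $M(E)$.

Let $y\in V$. Some function in $M(E)$ is nonzero at $-y$, so $e(y+v^g)\ne0$ for some $g\in P$. As $-v^g\in R$, the vector $y$ is the sum of an element of $R$ and an element of the support of $e$. By Lemma~\ref{support}, $y$ is a sum of at most four elements of $R$, and of at most three if $m$ is odd or a power of $2$.
\end{proof}

\section{Blocks of defect zero}\label{sec:defect}

Condition $(\ast)$ was used to control all the regular orbitals at once. If we ask only for a common neighbour, then a single simple projective module suffices, and it need not be cyclic over a point stabiliser.

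\begin{proof}[Proof of Theorem~\ref{thm:defect}]
After enlarging $A$, $B$ and $C$, we may assume that they are Sylow $p$-subgroups. By hypothesis there is a simple projective $KG$-module $D$, and it is free over every $p$-subgroup of $G$. The subgroup $O_p(G)$ acts trivially on the simple module $D$, so $O_p(G)=1$. Hence $G$ acts faithfully on the set $\Omega$ of cosets of $C$. Choose $\alpha,\beta\in\Omega$ with $G_\alpha=A$ and $G_\beta=B$.

By Lemma~\ref{modules}, there is $E\in\cI(G)$ such that $M=M(E)$ is isomorphic to $D$. If $(\beta,\gamma)$ is not regular, then $E_\gamma$ is fixed by an element of order $p$ in $B$, so $E_\gamma\in[M,B]$ by Lemma~\ref{nakayama}(ii). The columns of $E$ span $M$. Hence the columns $E_\gamma$ with $(\beta,\gamma)$ regular span $M/[M,B]$, and by Lemma~\ref{nakayama}(i) they generate $M$ over $KB$. They are permuted by $B$, so they span $M$ over $K$.

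Some function in $M$ is nonzero at $\alpha$. So there is a point $\gamma$ such that $(\beta,\gamma)$ is regular and $E(\alpha,\gamma)\ne0$. Since $E\in\cI(G)$, the pair $(\alpha,\gamma)$ is regular too. Writing $G_\gamma=C^g$, we obtain $A\cap C^g=B\cap C^g=1$.
\end{proof}

In particular, let $G$ be a transitive group that has a $p$-block of defect zero and whose point stabilisers are nontrivial $p$-groups. Then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbour, whether or not $G$ is primitive.

\end{document}
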